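# The phase transition of the contact process in an evolving random environment is sharp and continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process on $\mathbb Z^d$ whose rates are governed by a finite range particle system that forgets its initial state exponentially fast. This background need not be attractive, reversible or positively correlated. We show that the infection dies out exponentially fast throughout the subcritical regime. If the environment has the symmetries of the lattice, we show that the process dies out at criticality and that complete convergence holds at every non-critical infection rate. For reversible backgrounds it holds at criticality as well. This answers two questions of Seiler and Sturm. The proofs rest on a Poincaré inequality for the trajectories of the background, from which we derive an Aizenman–Barsky inequality and a substitute for the FKG inequality.

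*MSC2020:* Primary 60K35; Secondary 82C22.

## 1 Introduction

Harris [Ha] proposed the contact process (CP) as a model for an infection that passes between neighbouring individuals, each of whom recovers at a fixed rate. On $\mathbb Z^d$ its phase diagram is known from the work of Bezuidenhout and Grimmett [BG1, BG2]. Below the critical infection rate extinction is exponentially fast, and at the critical rate it is still certain. For every rate the process converges to a mixture of two invariant laws.

Real contact structures are neither homogeneous nor constant in time. Static random environments were studied by Bramson, Durrett and Schonmann [BDS], and evolving ones in [Br, SW, Re, LR, HUVV], among others. Seiler and Sturm [SS] introduced the *contact process in an evolving random environment* (CPERE), in which edges open and close according to an interacting spin system. They proved extinction at criticality and complete convergence when the edges evolve independently, and asked whether these results hold for interacting backgrounds. In this article we determine the phase diagram on $\mathbb Z^d$ for a class of backgrounds that contains theirs.

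Let $d\ge1$ and $\Lambda_n=\{-n,\dots,n\}^d$. Distances are measured in the supremum norm. Fix a finite set $S$ and an integer $R\ge1$, and put $\Omega=S^{\mathbb Z^d}$. Let $\mathcal M$ be the finite set of maps $\Omega\to\Omega$ which read and change only the coordinates in $\Lambda_R$. The *background process* $\mathbf B$ is specified by rates $\gamma=(\gamma_m)_{m\in\mathcal M}$: at each site $z$, the translate of $m$ by $z$ is applied at rate $\gamma_m$. Using the same Poisson clocks for all initial states $B$ couples the processes $\mathbf B^B$.

Given that the background is in state $B$, the *infection process* $\mathbf C$, with values in the subsets of $\mathbb Z^d$, has the transitions

$$
\begin{aligned}
C&\to C\cup\{y\} &&\text{at rate }\lambda\textstyle\sum_{x\in C,\ x\sim y}a_{x,y}(B),\\
C&\to C\setminus\{x\} &&\text{at rate } r_x(B).
\end{aligned}
$$

Here $x\sim y$ denotes nearest neighbours, $0\le a_{x,y}\le1$, and $0<\underline r\le r_x\le\overline r$. We call $r_x$ and $(a_{x,y})_{y\sim x}$ the *rates at $x$*. They are translation covariant and depend only on the coordinates in $x+\Lambda_R$.

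**Assumption 1.1.**

(i) There are $K_0,\kappa>0$ such that for all $t\ge0$,

$$
\mathbb P\big(\mathbf B^{B_1}_s(0)\ne\mathbf B^{B_2}_s(0)\text{ for some }B_1,B_2\in\Omega\text{ and some }s\ge t\big)\le K_0e^{-\kappa t}.
$$

(ii) In the stationary background, the law of the process of rates is invariant under the automorphisms of $\mathbb Z^d$.

By (i) the background has a unique invariant law $\pi$. It is enough to check (i) at the single time $s=t$, because a site can only become uncoupled through an update that reads an uncoupled site.

**Example 1.2.** Edge variables are covered by taking $S=\{0,1\}^d$.

(i) Every background on $\mathbb Z^d$ admitted in [SS] satisfies Assumption 1.1, with $a_{x,y}$ the indicator that $\{x,y\}$ is open and $r_x$ constant. Indeed, (i) is their Assumption 1.1(ii). This includes dynamical percolation and their noisy voter and stochastic Ising backgrounds.

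(ii) In a *dynamical matching*, an edge opens at rate $\alpha$ if no adjacent edge is open, and closes at rate $\beta$. If $\beta>(4d-2)\alpha$, then the set of edges that influence a given edge is dominated, backwards in time, by a subcritical branching process. Hence (i) holds. Here adjacent edges are negatively correlated.

(iii) The same branching argument applies to high temperature heat-bath dynamics for any finite range interaction, for instance the Potts model or an antiferromagnet.

(iv) Condition (i) holds if neighbouring values are exchanged at an arbitrary rate and each site is independently resampled at a positive rate.

## 2 Main results

We write $\mathbb P^{(C,B)}$ for the law with initial configuration $(C,B)$ and set

$$
\theta(\lambda,C,B)=\mathbb P^{(C,B)}(\mathbf C_t\ne\emptyset\ \ \forall t\ge0).
$$

Let $\theta^\pi(\lambda)$ be the survival probability from $\{0\}$ in the stationary background, and let

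$$
\lambda_c=\inf\{\lambda>0:\theta^\pi(\lambda)>0\}\in(0,\infty].
$$

The value $\infty$ does occur, as shown in [LR]. Our first result is that the phase transition is sharp.

**Theorem 2.1.** *Suppose Assumption 1.1(i) holds. For every $\lambda<\lambda_c$ there are $K,c>0$ such that*

$$
\sup_{B\in\Omega}\mathbb P^{(\{0\},B)}(\mathbf C_t\ne\emptyset)\le Ke^{-ct}\qquad\text{for all }t\ge0.
$$

*If $\lambda_c<\infty$, there is $c'>0$ such that $\theta^\pi(\lambda)\ge c'(\lambda-\lambda_c)$ for $\lambda\in[\lambda_c,\lambda_c+1]$.*

The second result is that it is continuous.

**Theorem 2.2.** *Suppose Assumption 1.1 holds. Let $C$ be finite and non-empty, and let $B\in\Omega$. Then $\lambda\mapsto\theta(\lambda,C,B)$ is continuous on $(0,\infty)$, and it is positive if and only if $\lambda>\lambda_c$. In particular, the critical CPERE dies out.*

Let $\overline\nu$ be the limit law of the CPERE started with every site infected. It is constructed in Section 8.

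**Theorem 2.3.** *Suppose Assumption 1.1 holds. If $\lambda\ne\lambda_c$, then for all $C\subset\mathbb Z^d$ and $B\in\Omega$,*

$$
(\mathbf C_t,\mathbf B_t)\Rightarrow\theta(\lambda,C,B)\,\overline\nu+\big(1-\theta(\lambda,C,B)\big)\,\delta_\emptyset\otimes\pi\qquad\text{as }t\to\infty. \tag{2.1}
$$

*At $\lambda=\lambda_c$, (2.1) holds if $C$ is finite or if the background is reversible.*

The backgrounds in [SS] are reversible, so Theorems 2.2 and 2.3 answer Problems 4 and 5 of that paper affirmatively.

Both phases turn out to be stable under perturbations of the background. For an arbitrary rate vector $\gamma'$, let $\lambda_c(\gamma',B)$ be the threshold for survival from $(\{0\},B)$.

**Corollary 2.4.** *If the model with rates $\gamma$ satisfies Assumption 1.1, then $\lambda_c(\gamma',B)\to\lambda_c$ as $\gamma'\to\gamma$, uniformly in $B$. No assumption is made on $\gamma'$.*

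### 2.1 Outline

Section 3 compares these results with the literature and lists open problems. Section 4 contains the graphical representation and some basic estimates. In Section 5 we prove the Poincaré inequality. We use it in Section 6 to prove Theorem 2.1. In Section 7 we use it again to replace the FKG inequality, carry out a block construction, and prove Theorem 2.2 and Corollary 2.4. Theorem 2.3 is proved in Section 8.

## 3 Discussion

The block construction of [BG1] has been adapted to evolving environments by Steif and Warfheimer [SW], Remenik [Re], Seiler and Sturm [SS] and, most generally, Reitmeier and Seiler [RS]. In all these works the sites or edges of the background evolve independently and the joint process is monotone. Interacting backgrounds were treated in [SS, RS] only for parameters at which they dominate a supercritical model with independent updates. Theorems 2.2 and 2.3 remove both restrictions, provided that the recovery rates are positive.

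Sharpness for the CP is due to [BG2]; see also [AJ, Sw]. Campailla and Swart [CS] recently extended it to a general class of additive particle systems. The pair $(\mathbf C,\mathbf B)$ is not additive, since a transmission needs both an infected site and an open edge. To our knowledge Theorem 2.1 is new even for dynamical percolation, whose phase diagram is studied in [LR, HUVV, DM]. In that case Corollary 2.4 shows that $\lambda_c$ is a continuous function of the opening and closing rates, including at the boundary of the region where it is infinite.

The main difficulty is that one update of the background can affect a region of unbounded size. The cost of undoing this effect by local modifications of the infection grows faster than its probability decays. We instead condition on the likely event that the effect stays in a fixed window. The error made by this conditioning is a small multiple of the variance we want to bound, and can be absorbed.

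Several ingredients come from earlier work.

- Coupling bounds on martingale increments are a classical route to concentration and Poincaré inequalities [CCR, CRV]. Long-range contributions are absorbed into short-range ones, by different means, in [DGRS].
- Lemma 6.2 is an inequality of the type introduced by Aizenman and Barsky [AB]. Comparing a quadratic variation with the effect of increasing $\lambda$ is also the idea of [Sw].
- The entropy step in Proposition 7.1 follows the proof of Chang's inequality in [IMR].
- The geometry of the block construction follows [BG1] and [Li]. The comparison of two backgrounds along the maximal infection is taken from [SS].

We leave one case of complete convergence open.

**Problem 1.** Is $\overline\nu$ trivial at $\lambda_c$ when the background is not reversible?

We also do not treat the shape theorem, which [RS] reduce to certain exponential estimates. Finally, our method needs fast mixing.

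**Problem 2.** Does Theorem 2.2 hold for conservative backgrounds, such as the exclusion process?

## 4 Graphical representation and basic facts

### 4.1 Construction of the CPERE

Let $\Xi$ be a Poisson point set of *marks*, with times in $\mathbb R$. There are three kinds of marks.

- *Background marks* of type $m$ occur at each site at rate $\gamma_m$.
- *Recovery marks* occur at each site $x$ at rate $\overline r$ and carry a uniform label $u\in[0,\overline r]$. A mark at time $t$ is *active* if $u\le r_x(\mathbf B_t)$, and *sure* if $u\le\underline r$.
- *Arrows* from $x$ to $y\sim x$ occur at rate $\lambda$ and carry a uniform label $u\in[0,1]$. An arrow at time $t$ is *open* if $u\le a_{x,y}(\mathbf B_t)$.

Background marks and recovery marks together are called *noise marks*. An *infection path* moves forward in time, may jump along open arrows, and meets no active recovery mark. Then $\mathbf C_t$ is the set of sites reached at time $t$ from $C\times\{0\}$.

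Let $\mathcal F_t$ be generated by the marks up to time $t$. By Assumption 1.1(i), starting the background at a time tending to $-\infty$ defines a stationary version $\mathbf B^\pi$, adapted to $(\mathcal F_t)$.

The letters $K$ and $c$ denote positive constants which may change from line to line. They depend only on the model, and can be chosen uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

### 4.2 Locality

A *chain* is a time-ordered sequence of background marks in which consecutive marks are at distance at most $2R$. The background transmits information only along chains. The expected number of chains of $k$ marks that start at a given site and fit into a given time interval of length $t$ is at most $(Kt)^k/k!$. Hence, for $\rho\ge\max(t,1)$, the probability that one of them travels farther than $K\rho$ is at most $e^{-\rho}$.

The same count applies to arrows. Let $\widetilde{\mathbf C}$ be the process that uses all arrows and ignores recoveries. It is independent of the background and contains $\mathbf C$. When it starts from a finite set, every moment of $|\widetilde{\mathbf C}_t|$, and of the number of arrows it emits by time $t$, grows at most polynomially in $t$. This also holds backwards in time.

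We say that $x$ is *settled during $I$ from time $s$* if the rates at $x$ at all times in $I$ are the same for every state of the background at time $s$. By Assumption 1.1(i),

$$
\mathbb P\big(x\text{ is not settled during }[s+t,\infty)\text{ from time }s\big)\le Ke^{-\kappa t}. \tag{4.1}
$$

**Lemma 4.1.** *There is an integer $K_1$ with the following property. For all integers $L,\tau,\rho\ge1$ there is an event $\mathcal L(L,\tau,\rho)$, determined by the background marks in $\Lambda_{L+K_1\rho}\times(0,\tau]$, such that*

$$
\mathbb P(\mathcal L(L,\tau,\rho)^c)\le K_1\tau L^de^{-\rho}.
$$

*On this event, for every initial state $B$, the background on $\Lambda_L\times[0,\tau]$ is determined by $B$ and these marks.*

*Proof.* Let $s=\lceil\rho/\kappa\rceil$. For $x\in\Lambda_L$ and integers $0\le k<\tau$, put $k'=\max(k-s,0)$ and impose two conditions.

1. No chain during $(k',k+1]$ enters $x+\Lambda_R$ from outside $x+\Lambda_{K_1\rho-2R}$.
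2. If $k\ge s$, run the background from time $k'$ using only the marks in $x+\Lambda_{K_1\rho}$. Its values at $x$ during $[k,k+1]$ do not depend on its state at time $k'$.

Both conditions are determined by the marks in $x+\Lambda_{K_1\rho}$. For large $K_1$ the first fails with probability at most $Ke^{-\rho}$. When it holds, the restricted and the full dynamics agree at $x$. So the first holds and the second fails with probability at most $K_0e^{-\rho}$. A union bound finishes the proof. ∎

### 4.3 Seeds

In this subsection Assumption 1.1 holds and $\theta^\pi(\lambda)>0$. Then some $a_{x,y}$ is positive with positive $\pi$-probability, and by symmetry all of them are. Combining this with (4.1), we find an integer $t_*$ and $c_*>0$ such that for all $x\sim y$ and all $B$,

$$
\mathbb P^B\big(\text{there is an open arrow from $x$ to $y$ during }(0,t_*]\big)\ge c_*. \tag{4.2}
$$

Fix $n$ and let $t_f=|\Lambda_n|t_*$. A *seed at $(x,t)$* is the event $x+\Lambda_n\subset\mathbf C_t$. We say that $(x,k)$ *fills its box* if every point of $(x+\Lambda_n)\times\{k+t_f\}$ is reached from $(x,k)$ by an infection path inside $x+\Lambda_n$.

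Apply (4.2) successively along a spanning tree of the box, and forbid recovery marks in it. This shows that $(x,k)$ fills its box with conditional probability at least some $c_n>0$, given $\mathcal F_k$.

**Lemma 4.2.** *For every $n$ and $\varepsilon>0$ there is $N$ with the following property. Let $I_k\subset\mathbb Z^d$, $k\ge0$, be $\mathcal F_k$-measurable. For every initial background,*

$$
\mathbb P\Big(\sum_k|I_k|\ge N,\text{ and no $(x,k)$ with $x\in I_k$ fills its box}\Big)\le\varepsilon.
$$

*In particular, on survival a seed is almost surely created at some integer time.*

*Proof.* By Lemma 4.1 there is $n'$ for which the following holds. The event that $(x,k)$ fills its box has a subevent of conditional probability at least $c_n/2$, determined by $\mathbf B_k$ and the marks in $(x+\Lambda_{n'})\times(k,k+n']$.

Split the pairs $(x,k)$ into residue classes modulo $2n'+1$. Within a class, the subevents with time $k$ are independent given $\mathcal F_k$, and those with earlier times are $\mathcal F_k$-measurable. So the probability that a given class contains at least $N'$ of our pairs, all of which fail, is at most $(1-c_n/2)^{N'}$. Some class contains at least $N/(2n'+1)^{d+1}$ pairs. ∎

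## 5 A Poincaré inequality for the trajectories of the background

In this section the background is stationary and only Assumption 1.1(i) is used. For a bounded measurable function $F$ of $\Xi$ and a possible mark $w$ at time $t$, put

$$
\psi_F(t,w)=\mathbb E\big[F(\Xi\cup\{(t,w)\})-F(\Xi)\mid\mathcal F_{t-}\big].
$$

We use the covariance formula of Last and Penrose [LP1, Theorem 1.5]:

$$
\operatorname{Cov}(F,G)=\mathbb E\int\psi_F\,\psi_G, \tag{5.1}
$$

where the integral is with respect to the intensity measure of $\Xi$. Let $\mathcal Q(F)$ be the part of $\operatorname{Var}F=\mathbb E\int\psi_F^2$ that comes from noise marks.

For integers $\ell,R_1\ge1$, a *window* is a set

$$
W(z,t)=(z+\Lambda_{R_1})\times[t,t+2\ell],\qquad z\in\mathbb Z^d,\ t\in\mathbb R.
$$

A *block* is a set $(z+\Lambda_{R_1})\times(k,k+2\ell+1]$ with $k\in\mathbb Z$. We call $z+\Lambda_{R_1}$ the *base*. Two configurations of marks are *equivalent for $W(z,t)$* if the following hold.

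- They have the same arrows.
- Their recovery marks and their rates agree outside $(z+\Lambda_{R_1})\times[t,t+\ell]$.
- Every site of the base has a sure recovery mark during $(t+\ell,t+2\ell]$.

A family $(F_W)$ of bounded functions, indexed by windows and blocks, is *admissible for $F$* if two conditions hold. First, $F_{W'}\le F_W\le F$ whenever a window $W$ lies in a block $W'$. Second, for each window $W$, the function $F_W$ takes the same value on configurations that are equivalent for $W$.

For a configuration $\xi$ of marks up to time $t$, let $\mathbb E_\xi$ denote expectation over the marks after time $t$.

**Proposition 5.1.** *There are $\ell$, $R_1$ and $K$ such that for every bounded $F$ and every admissible family,*

$$
\mathcal Q(F)\le K\sum_{\text{blocks }W}\mathbb E\big[(F-F_W)^2\big]. \tag{5.2}
$$

*If moreover $\mathbb E_\xi[F-F_{W(z,t)}]\le b$ for all $z$, $t$ and $\xi$, then*

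$$
\mathcal Q(F)\le Kb\sum_{\text{blocks }W}\mathbb E[F-F_W]. \tag{5.3}
$$

*Proof.* Let $R_1$ be a large constant multiple of $\ell$, and put $R_2=R_1+K_1\ell$. Let $A=A(z,t)$ be the intersection of four events.

1. No chain during $(t,t+\ell]$ that starts in $z+\Lambda_{2R}$ leaves $z+\Lambda_{R_1-2R}$.
2. The translate of $\mathcal L(R_1,\ell,\ell)$ to $(z,t)$ occurs, and the background on $z+\Lambda_{R_1}$ at time $t+\ell$ does not depend on the state at time $t$.
3. Every site of $z+\Lambda_{R_1}$ has a sure recovery mark during $(t+\ell,t+2\ell]$.
4. There are at most $R_1$ noise marks at $z$ during $(t,t+2\ell]$.

The event $A$ is determined by the noise marks in $(z+\Lambda_{R_2})\times(t,t+2\ell]$. Also

$$
p:=\mathbb P(A^c)\le K\ell^{d+1}e^{-c\ell},
$$

and we take $\ell$ so large that $p\le1/2$. On $A$, adding a noise mark at $(z,t)$ produces a configuration that is equivalent for $W=W(z,t)$. Indeed, the first event confines the discrepancy between the two backgrounds, and the second removes it by time $t+\ell$.

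*Conditioning on $A$.* Let $\Delta(z,t)$ be the random set of pairs $(s,w')$ such that

- $w'$ is a possible noise mark located in $z+\Lambda_{R_2}$,
- $t<s\le t+2\ell$, and
- at most $R_1$ noise marks occur at $z$ during $(t,s)$.

The function $\psi_{\mathbf 1_A}$ vanishes outside $\Delta(z,t)$. Apply (5.1) to the marks after time $t$. The Cauchy–Schwarz inequality then gives

$$
\big|\mathbb E_\xi F-\mathbb E_\xi[F\mid A]\big|
=\frac{|\operatorname{Cov}_\xi(F,\mathbf 1_A)|}{1-p}\le\sqrt{2p\,q(\xi)},
\qquad q(\xi):=\mathbb E_\xi\int_{\Delta(z,t)}\psi_F^2 .
$$

Now let $\xi$ be the configuration before time $t$, and let $\xi^+$ be $\xi$ together with a noise mark $w$ at $(z,t)$. Then $\psi_F(t,w)=\mathbb E_{\xi^+}F-\mathbb E_\xi F$. By admissibility, $\mathbb E_{\xi^+}[F_W\mid A]=\mathbb E_\xi[F_W\mid A]$. Writing $\delta(\xi)=\mathbb E_\xi[(F-F_W)\mathbf 1_A]$, we obtain

$$
\psi_F(t,w)^2\le8p\big(q(\xi)+q(\xi^+)\big)+16\big(\delta(\xi)^2+\delta(\xi^+)^2\big). \tag{5.4}
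$$

*Integration.* Let $v$ be the total rate of noise marks at one site. Let $\mu_z$ be the measure $v\,dt$ plus the counting measure of the times of the noise marks at $z$. By Mecke's formula [LP2, Theorem 4.1], for any non-negative functions $Y(z,t)$ of $\Xi$,

$$
\mathbb E\int_{\text{noise}}\big(\mathbb E_\xi Y+\mathbb E_{\xi^+}Y\big)=\mathbb E\sum_z\int Y(z,t)\,\mu_z(dt).
$$

For fixed $(s,w')$ and $z$, the set of $t$ with $(s,w')\in\Delta(z,t)$ has $\mu_z$-measure at most $2\ell v+R_1+1$. It is empty for all but $|\Lambda_{R_2}|$ sites $z$. Hence the first term in (5.4) contributes at most $Kp\ell^{d+1}\mathcal Q(F)$. Fix $\ell$ so large that this is at most $\mathcal Q(F)/2$. Since $\mathcal Q(F)<\infty$, this term can be moved to the left.

For the second term, note that the set of $t\in(k,k+1]$ for which $A(z,t)$ occurs has $\mu_z$-measure at most $v+R_1+1$. This follows from the fourth event in the definition of $A$. For these $t$, the window $W(z,t)$ lies in the block indexed by $(z,k)$. Now (5.2) follows from $\delta(\xi)^2\le\mathbb E_\xi[(F-F_W)^2\mathbf 1_A]$, and (5.3) follows from $\delta(\xi)^2\le b\,\delta(\xi)$. ∎

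## 6 The subcritical regime

In this section only Assumption 1.1(i) is used. Start the infection from $\{0\}$, and let $V$ be the total number of arrows, open or not, emitted by infected sites. Almost surely $V=\infty$ exactly on survival. For $h\in(0,1]$ put

$$
F=1-e^{-hV},\qquad M=M(\lambda,h)=\mathbb E^\pi F,\qquad\overline M=\sup_B\mathbb E^BF.
$$

As $h\downarrow0$ we have $M\downarrow\theta^\pi(\lambda)$ and

$$
M/h\uparrow\mathbb E^\pi V=2d\lambda\int_0^\infty\mathbb E^\pi|\mathbf C_t|\,dt.
$$

Moreover $M\ge ch$, because $V\ge1$ with probability at least $2d\lambda/(2d\lambda+\overline r)$.

**Lemma 6.1.** *We have $\overline M\le KM$.*

*Proof.* Run the background from $B$ and the stationary background with the same marks. Let $F^B(y,k)$ and $F^\pi(y,k)$ be the values of $F$, in these two backgrounds, for an infection started at $(y,k)$.

Let $N_k$ be the number of arrows emitted by $\widetilde{\mathbf C}$ up to time $k$. Let $Z_k$ be the indicator that some site of $\widetilde{\mathbf C}_{k+1}$ is not settled during $[k,k+1]$ from time $0$. For every integer $j\ge1$,

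$$
F^B(0,0)\le hN_j+\sum_{y\in\widetilde{\mathbf C}_j}F^\pi(y,j)
+\sum_{k\ge j}Z_k\Big(hN_{k+1}+\sum_{y\in\widetilde{\mathbf C}_{k+1}}F^B(y,k+1)\Big).
$$

Indeed, $x\mapsto1-e^{-hx}$ is subadditive. If $Z_k=0$ for all $k\ge j$, then after time $j$ the infection sees only stationary rates, so the first two terms suffice. Otherwise any term with $Z_k=1$ suffices.

By (4.1), the conditional expectation of $Z_k$ given the arrows is at most $K|\widetilde{\mathbf C}_{k+1}|e^{-\kappa k}$. The Markov property and the polynomial moment bounds therefore give

$$
\overline M\le K(j)\,(h+M)+(h+\overline M)\sum_{k\ge j}Kk^Ke^{-\kappa k}.
$$

Choose $j$ so that the last sum is at most $1/2$, and use $h\le KM$. ∎

**Lemma 6.2.** *For every $h\in(0,1]$ and almost every $\lambda$,*

$$
M\le h\,\partial_hM+M^2+KM\,\partial_\lambda M.
$$

*Proof.* Let $I=\mathbb E\int_{\text{arrows}}\psi_F$. We first note that $I\le\lambda\,\partial_\lambda M$ wherever the derivative exists. To see this, add arrows at a small extra rate in a bounded region, keep only the event that exactly one arrow is added, and then let the region grow.

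An added arrow contributes to $V$ at most itself and the arrows emitted by the progeny of its head. Hence $0\le\psi_F\le h+\overline M\le KM$ on arrows. The arrows therefore contribute at most $KMI$ to $\operatorname{Var}F$.

For the noise marks, let $F_W$ be the value of $F$ after erasing all arrows with an endpoint in $W$. This family is admissible. Indeed, consider two equivalent configurations for $W=W(z,t)$, with these arrows erased. During $[t,t+2\ell]$ the two infections agree outside the base, and the base emits no arrows. At time $t+2\ell$ the base is healthy in both, so they agree from then on. The only exception to the last statement is when the infection starts after time $t+\ell$, and then the two infections are identical.

Every arrow counted by $F$ but not by $F_W$ is either erased or emitted by the progeny of an erased arrow. Therefore

$$
\mathbb E_\xi[F-F_W]\le K(h+\overline M)\le KM.
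$$

For a block $W$, let $G$ be the event that no arrow has an endpoint in $W$. Then $\mathbb EF_W=\mathbb E[F\mid G]$, and (5.1) gives

$$
\mathbb E[F-F_W]=\frac{\operatorname{Cov}(F,\mathbf 1_{G^c})}{\mathbb P(G)}\le K\,\mathbb E\int_{\text{arrows meeting }W}\psi_F .
$$

Each arrow meets a bounded number of blocks. Thus (5.3) yields $\mathcal Q(F)\le KMI$, and so $\operatorname{Var}F\le KMI$. Finally,

$$
M-M^2=\mathbb E[F(1-F)]+\operatorname{Var}F,\qquad\mathbb E[F(1-F)]\le\mathbb E[hVe^{-hV};V<\infty]=h\,\partial_hM.\qquad∎
$$

**Proof of Theorem 2.1.** Let $\lambda_0<\lambda_1$ lie in a fixed compact subset of $(0,\infty)$. Divide the inequality of Lemma 6.2 by $M$ and integrate over $[\lambda_0,\lambda_1]\times[\varepsilon,1]$ with respect to $d\lambda\,dh/h$. Since $M\le1$ and $M$ is increasing in $\lambda$, we get

$$
\log\frac{M(\lambda_0,\varepsilon)}{\varepsilon}\le\frac{K}{\lambda_1-\lambda_0}\int_\varepsilon^1M(\lambda_1,h)\,\frac{dh}h. \tag{6.1}
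$$

If $\lambda_1<\lambda_c$, the right-hand side is $o(\log(1/\varepsilon))$. Hence for every $\lambda<\lambda_c$ we have $M(\lambda,h)\le\sqrt h$ for small $h$. Inserting this bound into (6.1) shows that $M(\lambda,h)/h$ is bounded for every $\lambda<\lambda_c$. By Lemma 6.1,

$$
\chi:=\sup_B\int_0^\infty\mathbb E^{(\{0\},B)}|\mathbf C_t|\,dt<\infty.
$$

Let $U_1,U_2,\dots$ be independent and uniform on $[0,2\chi]$. Then $\mathbb E|\mathbf C_{U_1}|\le1/2$ for every $B$. By additivity and the Markov property, $\mathbb E|\mathbf C_{U_1+\dots+U_k}|\le2^{-k}$. Therefore $\mathbb P(\mathbf C_{2\chi k}\ne\emptyset)\le2^{-k}$, which proves the first claim.

If $\lambda_c<\lambda_0<\lambda_1\le\lambda_c+1$, divide (6.1) by $\log(1/\varepsilon)$ and let $\varepsilon\downarrow0$. This gives $\lambda_1-\lambda_0\le K\theta^\pi(\lambda_1)$. Now let $\lambda_0\downarrow\lambda_c$. ∎

By the Cauchy–Schwarz inequality and the moment bounds for $\widetilde{\mathbf C}$, we also obtain

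$$
\sup_B\mathbb E^{(\{0\},B)}|\mathbf C_t|\to0\quad\text{as }t\to\infty,\qquad\text{for }\lambda<\lambda_c. \tag{6.2}
$$

## 7 Block construction and extinction at criticality

### 7.1 A substitute for the FKG inequality

Let the background be stationary. Let $\mathbf C'$ be the infection that starts from a finite set and uses only the arrows whose tail lies in a given finite set. Call an event *decreasing* if its indicator is a non-increasing function of $(\mathbf C'_1,\dots,\mathbf C'_T)$ for some integer $T$.

**Proposition 7.1.** *Suppose Assumption 1.1(i) holds. There is $K$, independent of $T$ and of the two finite sets, such that all decreasing events $D_1,\dots,D_k$ of positive probability satisfy*

$$
\mathbb P\Big(\bigcap_iD_i\Big)\ge\exp\Big(-K\sum_i\frac1{\mathbb P(D_i)}\Big).
$$

*Proof.* Let $\mathbb P_{\mathbf B}$ be the conditional law given the background marks. Under $\mathbb P_{\mathbf B}$, the events $D_i$ are decreasing in the arrows and increasing in the recovery marks. By the Harris inequality for Poisson processes [LP2, Theorem 20.4] and Jensen's inequality,

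$$
\mathbb P\Big(\bigcap_iD_i\Big)\ge\mathbb E\prod_i\mathbb P_{\mathbf B}(D_i)\ge\exp\Big(\sum_i\mathbb E\log\mathbb P_{\mathbf B}(D_i)\Big).
$$

So it suffices to show that $\mathbb E\log(1/g)\le K/\mathbb P(D)$, where $D$ is decreasing and $g=\mathbb P_{\mathbf B}(D)$. Note that $g$ is bounded away from zero, since $D$ occurs whenever $\mathbf C'_1=\emptyset$.

Let $g_W\ge g$ be the same conditional probability when infection paths may not meet $W$ at positive times. It depends only on the rates outside $W$. Hence

$$
f_W=\sqrt{1+\log(1/g_W)}\quad\text{is an admissible family for}\quad f=\sqrt{1+\log(1/g)}.
$$

For a block $W$, let $G_W$ be the event that no arrow has an endpoint in $W$, and that each site of the base has a sure recovery mark in each unit time interval $(j,j+1]$ of the block. Its probability $q>0$ is the same for all blocks. On $G_W$, no infection path ending at an integer time meets $W$ at a positive time. Thus $g_W=\mathbb P_{\mathbf B}(D\mid G_W)$. Writing $Q=\mathbb P_{\mathbf B}(\,\cdot\mid D)$, we have $g_W/g=Q(G_W)/q$, and therefore

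$$
0\le f-f_W\le\frac{\log(g_W/g)}{f}\le\frac{Q(G_W)-q}{qf}.
$$

The relative entropy of $Q$ with respect to $\mathbb P_{\mathbf B}$ is $\log(1/g)$. The blocks can be split into a bounded number of families, within each of which the events $G_W$ are independent. For one such family, Pinsker's inequality and the superadditivity of relative entropy with respect to a product measure give

$$
2\sum_W\big(Q(G_W)-q\big)^2\le\log(1/g)\le f^2.
$$

Consequently $\sum_W(f-f_W)^2\le K$. Since $f$ depends only on background marks, (5.2) yields $\operatorname{Var}f\le K$.

Put $u=\mathbb P(D)=\mathbb Eg$. Then $g\ge u/2$ with probability at least $u/2$. By Chebyshev's inequality,

$$
\mathbb Ef\le\sqrt{1+\log(2/u)}+\sqrt{2K/u}.
$$

Hence $\mathbb E\log(1/g)\le\mathbb Ef^2\le K/u$. ∎

### 7.2 Finite space-time conditions

In this subsection and the next, Assumption 1.1 holds and $\theta^\pi(\lambda)>0$. For $\sigma\in\{-1,1\}^d$ let

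$$
O_\sigma=\{x:\sigma_ix_i\ge0\text{ for all }i\}.
$$

Fix $\varepsilon\in(0,1/2)$ and choose the following constants in turn.

1. Choose $\delta>0$ such that, if $(d+1)2^d$ decreasing events have an intersection of probability at most $2\delta$, then one of them has probability at most $\varepsilon/2$. This is possible by Proposition 7.1.
2. Choose $n_0$ such that the infection started from $\Lambda_{n_0}$ survives in the stationary background with probability at least $1-\delta$. This is possible by spatial ergodicity.
3. Start $\widetilde{\mathbf C}$ from $\Lambda_{n_0}$ at an integer time $t_1$. Choose $t_1$ so that, with probability at least $1-\varepsilon$, every site is settled from time $0$ whenever it belongs to this process. This is possible by (4.1) and the moment bounds.
4. Choose $n$ such that for each $\sigma$, with probability at least $1-\varepsilon$, some box $y+\Lambda_{n_0}\subset\Lambda_n$ with $y\in O_\sigma$ has no recovery mark during $[0,t_1]$.
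5. Choose $N\ge1$ from Lemma 4.2 for $n$ and $\varepsilon$.

Let ${}_L\mathbf C$ be the infection in the stationary background that starts from $\Lambda_{n_0}$ and uses only arrows with tail in $\Lambda_L$. For integers $t$, consider the decreasing events

$$
\begin{aligned}
D_\sigma(t)&=\big\{|{}_L\mathbf C_t\cap\Lambda_L\cap O_\sigma|<N\big\},\\
D_{\sigma,j}(t)&=\Big\{\sum_{k=1}^t\big|\{x\in{}_L\mathbf C_k\cap O_\sigma:\sigma_jx_j=L+1\}\big|<N\Big\}.
\end{aligned}
$$

By Assumption 1.1(ii), their probabilities $u_L(t)$ and $s_L(t)$ do not depend on $\sigma$ and $j$.

**Lemma 7.2.** *There is $t_0$ such that $\min(u_L(t),s_L(t))\le\varepsilon/2$ for all $L,t\ge t_0$.*

*Proof.* Let $\mathcal G_{L,t}$ be generated by all background marks, together with the recovery marks in $\Lambda_L$ and the arrows with tail in $\Lambda_L$ during $(0,t]$.

Let $J$ be the set of pairs $(x,k)$, with $x\notin\Lambda_L$ and $1\le k\le t$, such that $x$ receives an open arrow from a site of ${}_L\mathbf C\cap\Lambda_L$ during $(k-1,k]$. Put

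$$
X=|J|+|{}_L\mathbf C_t\cap\Lambda_L|.
$$

This variable is $\mathcal G_{L,t}$-measurable. The unrestricted infection from $\Lambda_{n_0}$ dies out if the following two events occur.

- For each $(x,k)\in J$, the site $x$ emits no arrow during $(k-1,k+1]$ and has a sure recovery mark during $(k,k+1]$.
- Each site of ${}_L\mathbf C_t\cap\Lambda_L$ emits no arrow and has a sure recovery mark during $(t,t+1]$.

So $\mathbb P(\text{extinction}\mid\mathcal G_{L,t})\ge c^X$. By martingale convergence, the left-hand side tends in $L^1$ to the indicator of extinction as $L,t\to\infty$. Hence $X\to\infty$ in probability on survival.

Given $\mathcal G_{L,t}$, the events that $x$ has no recovery mark during $(k-1,k]$, for $(x,k)\in J$, are independent and have probability $e^{-\overline r}$. Each of them implies $x\in{}_L\mathbf C_k$. Thus, for large $L$ and $t$, with probability at least $1-2\delta$ the events $D_\sigma(t)$ and $D_{\sigma,j}(t)$ count at least $(d+1)2^dN$ points in total. In that case they do not all occur. The claim follows from the choice of $\delta$. ∎

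Define $T=T(L)=\min\{t\in\mathbb N:s_L(t)\le\varepsilon\}$. Since $s_L(t)\to1$ as $L\to\infty$ for fixed $t$, we have $T(L)\to\infty$. The next bound controls the range of dependence in the block construction.

**Lemma 7.3.** *There is an integer $K_2$, independent of $\varepsilon$, such that $T(L)\le e^{K_2L}$ for all large $L$.*

*Proof.* Let $t=\lfloor e^{K_2L}\rfloor$ and suppose that $s_L(t)>\varepsilon$. Then $u_L(t)\le\varepsilon/2$ by Lemma 7.2. So with probability at least $1-\varepsilon/2$, the process ${}_L\mathbf C$ meets $\Lambda_L$ throughout $[0,t]$.

From any infected site of $\Lambda_L$, we can try to carry the infection to $(L+1)\sigma_je_j$ in at most $2dL+1$ steps and keep it there for $N$ units of time. Such a trial takes time at most $(2dL+1)t_*+N$. By (4.2), its conditional probability of success is at least $c_1^{2dL+1}e^{-\overline rN}$, where $c_1=c_*e^{-2\overline rt_*}$.

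If $K_2>2d\log(1/c_1)$, the probability that all trials before time $t$ take place and fail tends to zero. Hence $s_L(t)\le\varepsilon/2+o(1)$, which is a contradiction for large $L$. ∎

Put $T'=T+t_1+t_f$. We now pass from the stationary background to an arbitrary one.

**Lemma 7.4.** *For all large $L$, all $B$ and all $\sigma$, each of the following events has probability at least $1-4\varepsilon$ under $\mathbb P^{(\Lambda_n,B)}$, using only infection paths in $\Lambda_{3L}$.*

(a) *For a given integer $t\in[t_0+t_1+t_f,T')$, there is a seed at $(x,t)$ for some $x\in O_\sigma\cap\Lambda_{2L}$.*

(b) *For a given $j$, there is a seed at $(x,t)$ for some integer $t\le T'$ and some $x\in O_\sigma\cap\Lambda_{2L}$ with $\sigma_jx_j\ge L$.*

*Proof.* Assume $L>n$. Except with probability $\varepsilon$, there is a box $y+\Lambda_{n_0}$ as in the choice of $n$. Take the first such box in a fixed order. It is fully infected at time $t_1$, and $y$ is independent of the background and of all marks after $t_1$.

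Start a translate of ${}_L\mathbf C$ from this box at time $t_1$. By the choice of $t_1$, except with probability $\varepsilon$, its paths are also infection paths in the background started from $B$.

For (b), the translate of $D_{\sigma,j}(T)$ has probability at most $\varepsilon$. For (a), put $t'=t-t_1-t_f\in[t_0,T)$. Then $s_L(t')>\varepsilon$, so $D_\sigma(t')$ has probability at most $\varepsilon/2$ by Lemma 7.2.

Thus, in both cases, with probability at least $1-3\varepsilon$ there are $N$ infected points $(x,k)$ with $x\in O_\sigma\cap\Lambda_{L+1+n}$ that would give the required seed by filling their box. Apply Lemma 4.2 to the set of all such points that are reached from $\Lambda_n\times\{0\}$ inside $\Lambda_{3L}$. ∎

### 7.3 Comparison with oriented percolation

**Proposition 7.5.** *There is an integer $K_3$ such that for every $\varepsilon'>0$ there are integers $n,L,\tau$ with the following property. For all $B$ and all $x\in\Lambda_{2L}$ there is an event $\mathcal G(x,B)$ of probability at least $1-\varepsilon'$, determined by the marks in $\Lambda_{K_3L}\times(0,\tau]$. On this event, for every $z\in\Lambda_1$, the process started from $(x+\Lambda_n,B)$ has a seed at time $\tau$ with centre in $Lz+\Lambda_{2L}$, produced by paths in $\Lambda_{7L}$.*

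*Proof.* Let $\tau=(d+1)T'$ and fix $z\in\Lambda_1$. The centre $x$ is within distance $3L$ of $Lz$. We apply Lemma 7.4 repeatedly, each time restarting from the last seed. We always choose $\sigma$ so that each coordinate moves towards the corresponding coordinate of $Lz$.

If a coordinate is at distance $\Delta$ from its target, then after a move it is at distance at most $\max(\Delta,2L)$. After a move of type (b) in direction $j$, the $j$-th coordinate is at distance at most $\max(\Delta-L,2L)$.

First make one move of type (b) in each direction. This brings the centre into $Lz+\Lambda_{2L}$ at an integer stopping time that is at most $dT'$. The time remaining until $\tau$ lies in $[T',(d+1)T']$. For large $L$ it is a sum of $d+2$ integers from $[t_0+t_1+t_f,T')$. So $d+2$ moves of type (a) end exactly at time $\tau$.

All centres lie in $\Lambda_{4L}$, so all paths lie in $\Lambda_{7L}$. By the strong Markov property, the construction succeeds for all $z\in\Lambda_1$ except with probability at most $3^d(2d+2)\cdot4\varepsilon$.

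Let $\mathcal G(x,B)$ be the event that the required seeds exist, intersected with $\mathcal L(7L+R,\tau,(K_2+1)L)$. By Lemmas 4.1 and 7.3, the probability of the latter event tends to one as $L\to\infty$. We can take $K_3=7+R+K_1(K_2+1)$, which does not depend on $\varepsilon$. It remains to choose $\varepsilon$ small and then $L$ large. ∎

**Corollary 7.6.** *For every $\varepsilon>0$ there are $n$, $L$ and a neighbourhood of $(\lambda,\gamma)$ in which, for all $B$ and all $y\in\mathbb Z^d$,*

$$
\liminf_{t\to\infty}\mathbb P^{(\Lambda_n,B)}\big(\mathbf C_t\cap(y+\Lambda_{8L})\ne\emptyset\big)\ge1-\varepsilon.
$$

*In particular, the survival probability from $(\Lambda_n,B)$ is at least $1-\varepsilon$.*

*Proof.* Let $\omega(z,k)$ be independent Bernoulli variables with parameter $p$. Put $\mathcal W_0=\{0\}$, and let $\mathcal W_{k+1}$ be the union of the sets $z+\Lambda_1$ over $z\in\mathcal W_k$ with $\omega(z,k)=1$. For $p$ close to one,

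$$
\liminf_{k\to\infty}\mathbb P\big(z\in\mathcal W_k,\ \omega(z,k)=1\big)\ge1-\varepsilon\qquad\text{for every }z.
$$

This is the standard high density estimate for planar oriented percolation [Du], applied along a doubly infinite self-avoiding lattice path through $0$ and $z$.

By [LSS] there is $\varepsilon'>0$ such that every $2K_3$-dependent $\{0,1\}$-valued field on $\mathbb Z^d$ with marginals at least $1-2\varepsilon'$ dominates the Bernoulli field with parameter $p$. Take $n,L,\tau$ from Proposition 7.5. The law of the marks in $\Lambda_{K_3L}\times(0,\tau]$ depends continuously on $(\lambda,\gamma)$ in total variation. So all events $\mathcal G(x,B)$ have probability at least $1-2\varepsilon'$ in a neighbourhood of $(\lambda,\gamma)$.

We construct a coupling by induction on $k$, such that for each $z\in\mathcal W_k$ there is a seed at time $k\tau$ with centre in $Lz+\Lambda_{2L}$. Given the past, the translates of the events $\mathcal G$ attached to these seeds are $2K_3$-dependent. We may therefore choose $\omega(\cdot,k)$ independent of the past, in such a way that $\omega(z,k)=1$ implies the event attached to $z$. This completes the induction step.

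If $z\in\mathcal W_k$ and $\omega(z,k)=1$, then $Lz+\Lambda_{7L}$ contains an infected site throughout $[k\tau,(k+1)\tau]$. Choose $z$ with $Lz$ within distance $L$ of $y$. ∎

### 7.4 Consequences of the comparison

**Proof of Theorem 2.2.** If $\theta^\pi(\lambda)=0$, then letting $h\downarrow0$ in Lemma 6.1 gives $\theta(\lambda,\{0\},B)=0$ for all $B$. By additivity, $\theta(\lambda,C,B)=0$ for all finite $C$.

Now suppose that $\theta^\pi(\lambda)>0$. An infected site fills its box with positive probability. So Corollary 7.6 shows that $\theta(\lambda',C,B)>0$ for all $B$ and all $\lambda'$ near $\lambda$. In particular $\lambda>\lambda_c$.

The function $\theta(\cdot,C,B)$ is the decreasing limit of the continuous increasing functions $\lambda\mapsto\mathbb P(\mathbf C_t\ne\emptyset)$. Hence it is right continuous. For left continuity at $\lambda>\lambda_c$, fix $\varepsilon>0$ and take $n$ from Corollary 7.6. For $\lambda'$ near $\lambda$,

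$$
\theta(\lambda',C,B)\ge(1-\varepsilon)\,\mathbb P^{(C,B)}_{\lambda'}(\text{there is a seed at an integer time}\le t).
$$

Let $\lambda'\uparrow\lambda$ and then $t\to\infty$. By Lemma 4.2, the limit of the right-hand side is at least $(1-\varepsilon)\theta(\lambda,C,B)$. ∎

**Proof of Corollary 2.4.** By the bounds on chains and arrows, quantities that concern a finite initial infection and a bounded time are continuous in $\gamma$, uniformly in $B$.

If $\lambda<\lambda_c$, then by (6.2) there is $t$ with $\sup_B\mathbb E^{(\{0\},B)}|\mathbf C_t|<1$. This inequality persists for $\gamma'$ near $\gamma$, and it implies extinction by the Markov property and additivity.

If $\lambda>\lambda_c$, then for $\gamma'$ near $\gamma$ the origin still fills its box with positive probability, for every $B$. Survival follows from Corollary 7.6. ∎

## 8 Complete convergence

Let $\overline{\mathbf C}_t$ be the set of $x$ such that, for every $s<t$, an infection path in the stationary background leads from $\mathbb Z^d\times\{s\}$ to $(x,t)$. We define $\overline\nu$ to be the law of $(\overline{\mathbf C}_0,\mathbf B^\pi_0)$.

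The usual duality argument needs an extra step here. The set of ancestors of $(0,0)$ at an earlier time depends on the background at that time, and so is not independent of the past. We first show that every long path has times at which this dependence can be dropped.

For integers $\ell_0\ge1$ and $j<-\ell_0$, let $Y_j$ be the set of $y$ such that $(y,j+\ell_0)$ is joined to $(0,0)$ by a path which is an infection path for every state of the background at time $j$.

**Lemma 8.1.** *If $\ell_0$ is large, then almost surely on $\{0\in\overline{\mathbf C}_0\}$ we have $Y_j\ne\emptyset$ for infinitely many $j$.*

*Proof.* For integers $j<k$, let $\widetilde Y(z,k,j)$ be the set of $y$ such that $(y,j)$ is joined to $(z,k)$ when all arrows are allowed and recoveries are ignored. Call $(z,k,j)$ *bad* if some site of this set is not settled during $[k-1,k]$ from time $j$. Both notions depend only on the marks in $(j,k]$. By (4.1),

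$$
w(k-j):=\mathbb E\big[|\widetilde Y(z,k,j)|;\ (z,k,j)\text{ is bad}\big]\le K(k-j)^Ke^{-\kappa(k-j)}.
$$

Choose $\ell_0$ such that $\sum_{s>\ell_0}w(s)e^{\kappa s/2}\le1/2$.

Let $U>\ell_0$ be an integer. Suppose that $\Gamma$ is an infection path from time $-2U$ to $(0,0)$, and that $Y_j=\emptyset$ for all $j\in[-2U,-U]$. For each such $j$, the path visits, after time $j+\ell_0$, a site that is not settled from time $j$. Hence $(\Gamma(k),k,j)$ is bad for some integer $k\in(j+\ell_0,0]$.

Iterating this from $j_0=-2U$, we find times $j_0<j_1<\dots<j_q$ and sites $z_i=\Gamma(j_i)$ with the following properties.

- All gaps $j_i-j_{i-1}$ exceed $\ell_0$, and $-U<j_q\le0$.
- Each triple $(z_i,j_i,j_{i-1})$ is bad, and $z_{i-1}\in\widetilde Y(z_i,j_i,j_{i-1})$.
- $z_q\in\widetilde Y(0,0,j_q)$.

The time intervals involved are disjoint, and the gaps add up to more than $U$. By independence, the expected number of such sequences is at most

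$$
KU^Ke^{-\kappa U/2}\sum_{q\ge1}2^{-q}.
$$

This tends to zero as $U\to\infty$, which proves the lemma. ∎

For an integer $j<0$, call $(y,j)$ a *dual seed of radius $n'$* if every point of $(y+\Lambda_{n'})\times\{j\}$ is joined to $(0,0)$ by an infection path, whatever the state of the background at time $j$. This event depends only on the marks in $(j,0]$.

**Lemma 8.2.** *Suppose $\theta^\pi(\lambda)>0$. For every $n'$, almost surely on $\{0\in\overline{\mathbf C}_0\}$ there is a dual seed of radius $n'$.*

*Proof.* Let $\mathcal H_j$ be generated by the background marks after time $j$ and all other marks after time $j+\ell_0$. Then $Y_j$ is $\mathcal H_j$-measurable.

Fix $y$, and put $t''=|\Lambda_{n'}|t_*$. Consider a spanning tree of $y+\Lambda_{n'}$ oriented towards $y$. By (4.2), with probability at least $c_*^{|\Lambda_{n'}|}$, open arrows appear along its edges during $(j-t'',j]$, in order from the leaves to the root. By (4.1) there is an integer $t'>t''$ such that, with at least half this probability, such arrows exist and are open for every state of the background at time $j-t'$.

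Require in addition that $y+\Lambda_{n'}$ has no recovery marks during $(j-t',j+\ell_0]$. The resulting event is independent of $\mathcal H_j$, and its probability $c'>0$ does not depend on $(y,j)$. If it occurs and $y\in Y_j$, then $(y,j-t')$ is a dual seed.

Thus the conditional probability given $\mathcal H_j$ that a dual seed exists is at least $c'$ on $\{Y_j\ne\emptyset\}$. Let $j\to-\infty$, and apply Lemma 8.1 and Lévy's zero-one law. ∎

**Proof of Theorem 2.3.** Construct the process started from $(C,B)$ and the stationary process $(\overline{\mathbf C},\mathbf B^\pi)$ from the same marks. We claim that for every $x$,

$$
\mathbb P\big(\mathbf C_t\ne\emptyset,\ x\in\mathbf C_t\,\triangle\,\overline{\mathbf C}_t\big)\to0\qquad\text{as }t\to\infty. \tag{8.1}
$$

For fixed $s$, with probability tending to one, the two backgrounds give the same rates to all possible ancestors of $(x,t)$ during $[t-s,t]$. In that case $x\in\mathbf C_t$ implies that a stationary infection path of duration $s$ ends at $(x,t)$. Letting $t\to\infty$ and then $s\to\infty$ gives

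$$
\mathbb P(x\in\mathbf C_t\setminus\overline{\mathbf C}_t)\to0.
$$

It remains to treat $x\in\overline{\mathbf C}_t\setminus\mathbf C_t$.

*The case $\lambda>\lambda_c$.* Fix $\varepsilon>0$ and take $n,L$ from Corollary 7.6. On survival a seed is created, by Lemma 4.2. Hence, for every $y$,

$$
\limsup_{t\to\infty}\mathbb P\big(\mathbf C_t\ne\emptyset,\ \mathbf C_t\cap(y+\Lambda_{8L})=\emptyset\big)\le\varepsilon. \tag{8.2}
$$

Shift the marks so that $(x,t)$ becomes $(0,0)$. Let $(Y,J)$ be the latest dual seed of radius $8L$, with ties broken by a fixed order. The event $\{(Y,J)=(y,j)\}$ is independent of $\mathcal F_{t+j}$, and its probability does not depend on $t$.

By Lemma 8.2 there is a finite set $\mathcal S$ such that, except with probability $\varepsilon$, the event $x\in\overline{\mathbf C}_t$ implies $(Y,J)\in\mathcal S$. If the infection meets the dual seed, then $x\in\mathbf C_t$. So for large $t$,

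$$
\begin{aligned}
&\mathbb P\big(\mathbf C_t\ne\emptyset,\ x\in\overline{\mathbf C}_t\setminus\mathbf C_t\big)\\
&\quad\le\varepsilon+\sum_{(y,j)\in\mathcal S}\mathbb P\big((Y,J)=(y,j)\big)\,
\mathbb P\big(\mathbf C_{t+j}\ne\emptyset,\ \mathbf C_{t+j}\cap(x+y+\Lambda_{8L})=\emptyset\big).
\end{aligned}
$$

By (8.2), the upper limit is at most $2\varepsilon$. This proves (8.1).

*The case $\lambda<\lambda_c$.* By translation invariance, $\mathbb E^\pi|\mathbf C_t|$ for the process started from $\{0\}$ equals the expected number of ancestors of $(0,0)$ at time $-t$. By (6.2), $\overline{\mathbf C}_0=\emptyset$ almost surely, and (8.1) follows.

*The case $\lambda=\lambda_c$.* If $C$ is finite, then (8.1) follows from Theorem 2.2.

If the background is reversible, the ancestors of $(0,0)$ evolve, backwards in time, as a CPERE in the stationary background with $a_{x,y}$ replaced by $a_{y,x}$. This model satisfies Assumption 1.1 and has the same values of $\mathbb E^\pi|\mathbf C_t|$. In either model these expectations tend to zero below the critical rate, by (6.2), and are bounded away from zero above it. So the two critical rates agree. By Theorem 2.2 the backward process dies out at $\lambda_c$. Thus $\overline{\mathbf C}_0=\emptyset$ almost surely, and (8.1) follows.

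*Conclusion.* Let $\varphi$ be a function of finitely many coordinates. By (8.1) and Assumption 1.1(i),

$$
\mathbb E\,\varphi(\mathbf C_t,\mathbf B_t)
=\mathbb E\big[\varphi(\overline{\mathbf C}_t,\mathbf B^\pi_t);\ \text{survival}\big]
+\mathbb E\big[\varphi(\emptyset,\mathbf B^\pi_t);\ \text{extinction}\big]+o(1).
$$

The time shift of $\Xi$ is mixing, so both expectations factorise in the limit. This is (2.1). ∎
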